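\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[A converse to Furstenberg's disjointness theorem]
{A converse to Furstenberg's disjointness theorem and weak mixing
on the induced spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distal systems are disjoint from weakly mixing ones, and the converse is
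known to fail. We show that it holds once infinite invariant measures are
allowed on the weakly mixing side: an ergodic probability preserving
system is distal if and only if it is disjoint from every aperiodic
recurrent Markov shift. This follows from a splitting theorem. If $Z$ is
the largest distal factor of an ergodic system $Y$, then
$X\times Y\cong X\times Z$ for some such Markov shift $X$. In particular,
every weakly mixing system is a factor of a recurrent Markov shift. We
also characterize distality on the space of probability measures, and show
that the minimal topological systems disjoint from all weakly mixing ones
are closed under minimal joinings.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical system $Y$ acts on the hyperspace $K(Y)$ of its closed subsets
and on the space $M(Y)$ of its probability measures. The study of these
induced systems goes back to Bauer and Sigmund \cite{BS75}. They are tied
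to Furstenberg's notion of disjointness \cite{Fur67}, because a joining of
$X$ and $Y$ is an equivariant family, indexed by $X$, of closed subsets of
$Y$ or of measures on $Y$. Li, Yan and Ye \cite{LYY15} used the induced
systems to study disjointness from all minimal systems. That property has
since been characterized in \cite{HSY20,HSXY25}.

\medskip

This paper is about disjointness from all weakly mixing systems.
Furstenberg proved that distal systems have this property. By the
Furstenberg--Zimmer theorem \cite{Fur77,Zim76}, every ergodic system is a
weakly mixing extension of a distal one, so one expects a converse.
However, Glasner and Weiss \cite{GW89} constructed non-distal ergodic
systems which are disjoint from all weakly mixing systems. Thus relative
weak mixing need not be visible to any weakly mixing probability
preserving system. Later Glasner \cite{Gla94} found non-distal multipliers
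of the class $\mathcal W^\perp$ of these systems, and Lema\'nczyk and
Parreau \cite{LP03} showed that $\mathcal W^\perp$ is not closed under
ergodic joinings. See \cite{FMZ26} for a recent account.

\medskip

We show that the expected picture is correct if the weakly mixing systems
may have an infinite invariant measure, and that countable state Markov
shifts suffice. Our main result is the following splitting theorem
(Theorem \ref{thm:split}).
\begin{quote}\itshape
Let $Y$ be an ergodic probability preserving system and $Z$ its largest
distal factor. There is an aperiodic recurrent Markov shift $X$ such that
$X\times Y\cong X\times Z$.
\end{quote}
Such Markov shifts are weakly mixing. So every ergodic system is a factor
of the direct product of a weakly mixing system and a distal system. Here
factors of infinite systems are understood in the nonsingular sense. We
deduce three statements.
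\begin{itemize}
\item An ergodic system is distal if and only if it is disjoint from all
weakly mixing nonsingular systems, if and only if it is disjoint from all
aperiodic recurrent Markov shifts (Theorem \ref{thm:converse}).
\item A probability preserving system is weakly mixing if and only if it
is a factor of an aperiodic recurrent Markov shift
(Theorem \ref{thm:factor}).
\item The largest distal factor is a complete invariant of ergodic systems
up to multiplication by weakly mixing nonsingular systems
(Theorem \ref{thm:stable}).
\end{itemize}
The table compares the first two with the classical theorems of
Furstenberg, Sinai and Ornstein (see \cite{Gla03}), which give its middle
column.

\begin{table}[!h]
\caption{Ergodic systems and aperiodic Markov shifts}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Markov shifts & positive recurrent & recurrent\\
\hline
disjoint from all of them & zero entropy & distal\\
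\hline
factor of one of them & Bernoulli & weakly mixing\\
\hline
\end{tabular}
\end{center}
\end{table}

We also prove two topological results. An ergodic system is distal if and
only if it has a topological model $Y$ for which $M(Y)$ has no non-trivial
weakly mixing subsystem (Theorem \ref{thm:measures}). For a minimal system
$Y$, the same condition on $K(Y)$ means that $Y$ is disjoint from all
weakly mixing topological systems. In contrast with \cite{LP03}, this
class is closed under minimal joinings (Theorem \ref{thm:multiplier}).

\medskip

The closest earlier work known to us is by Danilenko and Rudolph
\cite{DR09}. For every non-distal $Y$ they found an infinite measure
preserving system of zero Krengel entropy whose product with $Y$ has
infinite Krengel entropy. So it was known that relative weak mixing
produces entropy along a sparse set of times. We show that along a
suitable renewal set the whole extension becomes Bernoulli, after an
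independent Bernoulli shift is added. Steps with a single dominant term at
each large scale were used for another purpose by Frisch, Hartman, Tamuz
and Vahidi Ferdowsi \cite{FHTV19}. Our isomorphism argument belongs to
Thouvenot's relative theory \cite{Tho75}. It borrows almost block
independence from Shields \cite{Shi79} and the category method from Burton
and Rothstein \cite{BR77}, and we give it in full.

\section{Preliminary}

\subsection{Basic definitions and notations}
We write $\N=\{1,2,\dots\}$. A {\it t.d.s.} is a compact metric space with
a homeomorphism, usually denoted by $T$. It is {\it non-trivial} if it has
more than one point. For non-empty open sets $U,U'$ put
$N(U,U')=\{n\ge0:U\cap T^{-n}U'\ne\emptyset\}$. A t.d.s. is {\it weakly
mixing} if its square is transitive. This holds if and only if every
$N(U,U')$ is thick, that is, contains arbitrarily long intervals. In that
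case finite intersections of such sets are also thick \cite{Fur67,Fur81}.

An {\it m.p.s.} is a standard probability space with an invertible measure
preserving map. A {\it nonsingular system} $(X,\mu,S)$ is a standard
$\sigma$-finite measure space with an invertible map preserving the
measure class. A {\it factor map} of nonsingular systems is an equivariant
measurable map such that a set is null if and only if its preimage is
null. Such a map between ergodic m.p.s. is automatically measure
preserving.

Following \cite{ALW79}, a nonsingular system $X$ is {\it weakly mixing} if
$X\times W$ is ergodic for every ergodic m.p.s. $W$. For an m.p.s. this is
the usual notion. Applying the definition to the ergodic components of $W$
gives the next lemma.

\begin{lem}\label{lem:inv}
If $X$ is a weakly mixing nonsingular system and $W$ is any m.p.s., then
every invariant measurable function on $X\times W$ is a.e. equal to a
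function of the second coordinate.
\end{lem}

\subsection{Induced spaces and joinings}
For a t.d.s. $Y$, the space $K(Y)$ of non-empty closed subsets has the
Hausdorff metric, and the space $M(Y)$ of Borel probability measures has
the weak$^*$-topology. Both are t.d.s. under the induced maps, which we
again denote by $T$. A {\it joining} of t.d.s. $X$ and $Y$ is a closed
invariant subset of $X\times Y$ projecting onto both coordinates. The
systems are {\it disjoint} if $X\times Y$ is the only joining.

We also write $M(Y)$ for the probability measures on a standard Borel
space $Y$.

\begin{de}\label{de:joining}
Let $(X,\mu,S)$ be a nonsingular system and $(Y,\nu,T)$ an ergodic m.p.s.
A {\it joining} of them is a measurable map $x\mapsto m_x$ from $X$ to
$M(Y)$ such that $m_{Sx}=Tm_x$ a.e., and $m_x(N)=0$ a.e. for each
$\nu$-null set $N$. They are {\it disjoint} if $m_x=\nu$ a.e. for every
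joining.
\end{de}

If $\mu$ is an invariant probability measure, then $\int m_x\,d\mu$ is
invariant and absolutely continuous, so it equals $\nu$. In this case we
recover Furstenberg's definition.

\subsection{Distal systems and weakly mixing extensions}
An ergodic m.p.s. $D$ is {\it distal} if it is the last term of a tower of
factors $D_\eta$, indexed by a countable ordinal, of the following kind.
The system $D_0$ is trivial, and $D_\eta$ is the inverse limit of its
predecessors when $\eta$ is a limit ordinal. Each $D_{\eta+1}$ is a skew
product $D_\eta\times G/H$ with the map $(d,t)\mapsto(Td,c(d)t)$, where
$G$ is a compact metric group and $c:D_\eta\to G$ is measurable.

Let $\pi:(Y,\nu,T)\to(Z,\zeta,T)$ be a factor map of ergodic m.p.s. Let
$\cZ$ be the corresponding $\sigma$-algebra on $Y$ and
$\nu=\int\nu_z\,d\zeta(z)$ the disintegration. The extension is {\it
weakly mixing} if the relative product $Y\times_ZY$ is ergodic. Then for
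all $f,g\in L^\infty(\nu)$,
\begin{equation}\label{eq:rwm}
\big\|\E(f\cdot g\circ T^n\mid\cZ)-\E(f\mid\cZ)\cdot
\E(g\mid\cZ)\circ T^n\big\|_1\longrightarrow0
\end{equation}
as $n\to\infty$ along a set of density one. Every ergodic m.p.s. has a
largest distal factor and is a weakly mixing extension of it. See
\cite{Fur77,Zim76,Fur81,Gla03} for these facts.

\subsection{Towers and Markov shifts}
Let $(W,R)$ be an m.p.s. and $h:W\to\N$ measurable. The {\it tower}
$W^h=\{(w,t):0\le t<h(w)\}$ carries the product of the measure of $W$ with
counting measure. Its map raises $t$ by one, except that $(w,h(w)-1)$ goes
to $(Rw,0)$. For an m.p.s. $(Y,T)$, let $W\ltimes Y$ be the product
probability space with the map $(w,y)\mapsto(Rw,T^{h(w)}y)$. Then
\begin{equation}\label{eq:tower}
W^h\times Y\longrightarrow(W\ltimes Y)^h,\qquad
((w,t),y)\longmapsto((w,T^{-t}y),t)
\end{equation}
is a measure preserving isomorphism.

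A {\it recurrent Markov shift} is the two-sided shift of an irreducible
recurrent Markov chain on a countable set, with its $\sigma$-finite
stationary measure. If the chain is aperiodic, the shift is weakly mixing
\cite{ALW79}. Indeed, the excursions from a fixed state represent it as a
tower $W^h$ over a Bernoulli shift, where $h$ depends on one coordinate
and its values have greatest common divisor one. For ergodic $Y$ the
system $W\ltimes Y$ is ergodic by the random ergodic theorem \cite{Kak51},
and \eqref{eq:tower} applies.

\section{Weak mixing on the induced spaces}

This section contains the topological results. Sections \ref{sec:split}
and \ref{sec:disj} do not depend on it.

\subsection{Hyperspace}
The following lemma is the usual quasifactor criterion of Glasner
\cite{Gla75}.

\begin{lem}\label{lem:hyper}
A minimal t.d.s. $Y$ is disjoint from all weakly mixing t.d.s. if and only
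if $K(Y)$ has no non-trivial weakly mixing subsystem.
\end{lem}

\begin{proof}
If $\cQ\subset K(Y)$ is a non-trivial subsystem, then
$\{(A,y):A\in\cQ,\ y\in A\}$ is a proper joining of $\cQ$ and $Y$.
Conversely, let $J$ be a proper joining of a weakly mixing $X$ with $Y$.
The map $x\mapsto J[x]=\{y:(x,y)\in J\}$ is equivariant and upper
semicontinuous, so its continuity points form a dense invariant set $X_c$.
Hence the closure $\cQ$ of $\{J[x]:x\in X_c\}$ is weakly mixing. If $\cQ$
were one point, this point would be $Y$ by minimality, and $J$ would be
$X\times Y$.
\end{proof}

The next proof uses independence sets, as studied in \cite{HLY12}.

\begin{thm}\label{thm:multiplier}
Let $Y$ be a minimal t.d.s. disjoint from all weakly mixing t.d.s. If a
weakly mixing t.d.s. $X$ is disjoint from a minimal t.d.s. $Z$, then $X$
is disjoint from every minimal subsystem $W$ of $Y\times Z$. In
particular, the class in Lemma \ref{lem:hyper} is closed under minimal
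joinings.
\end{thm}

\begin{proof}
Suppose that a joining $J\subset X\times W$ misses $U\times O$, where $U$
and $O$ are non-empty and open. By minimality
$W=\bigcup_{i=0}^LT^{-i}O$ for some $L$. Use the maximum metric on $W$,
and let $V\subset Y$ be a non-empty open set of diameter less than a
Lebesgue number of this cover. Then for each $z\in Z$ there is
$i(z)\in\{0,\dots,L\}$ such that
\begin{equation}\label{eq:dodge}
y\in V,\ (y,z)\in W\quad\Longrightarrow\quad T^{i(z)}(y,z)\in O.
\end{equation}
Call a finite set $F\subset\Z$ {\it free} if the open set
$U_{F,c}=\bigcap_{n\in F}T^{-n-c(n)}U$ is non-empty for every
$c:F\to\{0,\dots,L\}$. Subsets and translates of free sets are free, and
so is $\{0\}$. The subsets of $\Z$ all of whose finite subsets are free
form a subshift $\Sigma\subset\{0,1\}^{\Z}$.

Let $F,F'\subset[-m,m]$ be free. If $n>2m$ belongs to all the sets
$N(U_{F,c},U_{F',c'})$, then $F\cup(F'+n)$ is free. These $n$ form a thick
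set, so $\Sigma$ is weakly mixing.

Now let $F$ be free and fix $z\in Z$. Put $c(n)=i(T^nz)$ and choose
$x\in U_{F,c}$. Since $X$ and $Z$ are disjoint, $J$ projects onto
$X\times Z$. So $(x,y,z)\in J$ for some $y$. If $T^ny\in V$ for some
$n\in F$, then $T^{n+c(n)}(x,y,z)\in U\times O$ by \eqref{eq:dodge}, which
is impossible. By compactness, the closed invariant set
$$\{(F,y)\in\Sigma\times Y:\ T^ny\notin V\text{ for all }n\in F\}$$
projects onto $\Sigma$. It contains $(\emptyset,y)$ for every $y$, and it
does not contain $(\{0\},y)$ for $y\in V$. Thus $Y$ is not disjoint from
$\Sigma$, a contradiction.
\end{proof}

\subsection{The space of probability measures}
A {\it topological model} of an m.p.s. is a t.d.s. with an invariant
measure isomorphic to it.

\begin{thm}\label{thm:measures}
An ergodic m.p.s. is distal if and only if it has a topological model
$(Y,\nu,T)$ such that $M(Y)$ has no non-trivial weakly mixing subsystem.
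\end{thm}

\begin{proof}
Let $(Y,\nu,T)$ be any model of a non-distal ergodic system, and let $\cZ$
be its largest distal factor. Put
$$\mathcal H=\{\phi\in L^\infty(\nu):\phi\ge0,\ \E(\phi\mid\cZ)=1\},
\qquad \cQ=\overline{\{\phi\nu:\phi\in\mathcal H\}}\subset M(Y).$$
Then $\cQ$ is a subsystem. It is non-trivial, since
$1+1_A-\E(1_A\mid\cZ)\in\mathcal H$ for every Borel set $A$.

Let $\phi,\psi\in\mathcal H$. Put $\chi_n=\phi\cdot\psi\circ T^n$ and
$e_n=\E(\chi_n\mid\cZ)$. By \eqref{eq:rwm}, for each $f\in C(Y)$ we have,
along a set of density one,
$$\|e_n-1\|_1\to0,\quad \int f\chi_n\,d\nu\to\int f\phi\,d\nu,\quad
\int (f\circ T^n)\chi_n\,d\nu\to\int f\psi\,d\nu.$$
Let $\phi_n=\chi_n/e_n$ on $\{e_n\ge1/2\}$ and $\phi_n=1$ elsewhere. Then
$\phi_n\in\mathcal H$ and $\|\phi_n-\chi_n\|_1\le3\|e_n-1\|_1$. So, given
neighborhoods of $\phi\nu$ and $\psi\nu$, the first contains $\phi_n\nu$
and the second contains $T^n(\phi_n\nu)$ for a set of $n$ of density one.
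Hence $\cQ$ is weakly mixing.

\medskip

Conversely, every ergodic distal m.p.s. has a model $Y$ which is a minimal
distal t.d.s. \cite{Lin99}. By \cite{Fur63}, $Y$ is reached from a point
by a transfinite tower $(Y_\eta)$ of inverse limits and isometric
extensions. Let $\cQ\subset M(Y)$ be a weakly mixing subsystem. Its images
$\cQ_\eta\subset M(Y_\eta)$ are weakly mixing, and we show by induction
that each is one point. The limit step is clear.

Suppose that $\cQ_\eta=\{\tau\}$. Let $E$ be the closed set of pairs in
$Y_{\eta+1}$ lying in one fiber over $Y_\eta$. As the extension is
isometric, there is a continuous invariant function $\varrho$ on $E$ which
is a metric on each fiber. For $m,m'\in\cQ_{\eta+1}$ let
$$d(m,m')=\min\Big\{\int\varrho\,d\lambda:\
\lambda\text{ is a coupling of $m$ and $m'$ with }\lambda(E)=1\Big\}.$$
This is an invariant metric, and by compactness it is lower semicontinuous
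in the weak$^*$-topology.

Fix $\ep>0$. There is $C$ with $\varrho\le\ep+C\rho$ on $E$, where $\rho$
is the metric of $Y_{\eta+1}$. Disintegrating over $\tau$, we get
$$d(m,m')\le\ep+C\int\rho^*(m_y,m'_y)\,d\tau(y),$$
where $\rho^*$ is the Kantorovich metric of $\rho$. The integral defines a
separable metric, because $(M(Y_{\eta+1}),\rho^*)$ is compact. So
countably many closed $d$-balls of radius $2\ep$ cover $\cQ_{\eta+1}$.
They are weak$^*$-closed, and by Baire's theorem one has non-empty
interior. Thus the closed invariant set $\{d\le4\ep\}$ has non-empty
interior in the transitive system $\cQ_{\eta+1}\times\cQ_{\eta+1}$, and is
therefore everything. Since $\ep$ is arbitrary, $\cQ_{\eta+1}$ is one
point.
\end{proof}

\section{The splitting theorem}\label{sec:split}

In this section $\pi:(Y,\nu,T)\to(Z,\zeta,T)$ is a weakly mixing extension
of ergodic m.p.s. A finite partition is regarded as a map to a finite
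alphabet. We write $\|\theta-\theta'\|=\sup_A|\theta(A)-\theta'(A)|$ for
the total variation distance.

\subsection{Blocks}
Let $(\Omega,\PP,\sigma)$ be the Bernoulli shift on $\Omega=\N^{\Z}$ with
$$\PP(\omega_i\ge k)=1/k\qquad(k\in\N).$$
We call $\omega_i$ the {\it level} of the edge joining $i$ to $i+1$. A
{\it $k$-block} is a maximal interval of $\Z$ all of whose edges have
level less than $k$. So a $(k+1)$-block consists of $k$-blocks joined by
edges of level $k$. Let $I_k=I_k(\omega)$ be the $k$-block containing $0$.
Almost surely all blocks are finite and $I_k$ increases to $\Z$.

Let $(B,\beta,R)$ be an m.p.s. with a fixed factor map onto $\Omega$, so
that each $b\in B$ determines a system of blocks. Let $(W,R)$ be an m.p.s.
extending $B$, and $P:W\to\mathsf A$ a finite partition. The {\it
$P$-process} is the sequence $(P(R^iw))_{i\in\Z}$. Denote by $\theta_b$
its conditional law given $b$, and by $\theta_b^I$ the marginal of
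$\theta_b$ on $I\subset\Z$. Put
\begin{equation}\label{eq:dk}
d_k(P)=\int_B\Big\|\theta_b^{I_{k+1}}-
\bigotimes_{I\subset I_{k+1}}\theta_b^I\Big\|\,d\beta(b),
\qquad \ep_k(P)=\sum_{j\ge k}d_j(P),
\end{equation}
where $I$ runs over the $k$-blocks contained in $I_{k+1}$.

\begin{de}
The extension $W\to B$ is {\it admissible} if there are finite partitions
$P_1,P_2,\dots$ of $W$, each refining the previous one, such that
$\sum_kd_k(P_r)<\infty$ for every $r$, and $B$ together with the
$P_r$-processes generates the $\sigma$-algebra of $W$.
\end{de}

\subsection{Sampling at renewal times}
For a finite partition $Q$ of $Y$ let
$$\Delta(Q,n)=\int_Z\sum_{A,A'\in Q}
\big|\nu_z(A\cap T^{-n}A')-\nu_z(A)\,\nu_z(T^{-n}A')\big|\,d\zeta(z).$$
By \eqref{eq:rwm}, $\Delta(Q,n)\to0$ along a set of density one. Fix
refining finite partitions $P_1,P_2,\dots$ which generate the
$\sigma$-algebra of $Y$. Put $n_1=1$. For $k\ge2$ choose $n_k>n_{k-1}$
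such that
\begin{equation}\label{eq:nk}
\Delta(Q_k,n_k)<2^{-k},\qquad\text{where }
Q_k=\bigvee_{|t|\le(k+1)^3n_{k-1}}T^{-t}P_k.
\end{equation}
The suitable values of $n_k$ have density one. Hence one sequence $(n_k)$
can serve any finite number of weakly mixing extensions.

Let $h(\omega)=n_{\omega_0}$, and use it to form the skew products
$$\widehat Y=\Omega\ltimes Y,\qquad B=\Omega\ltimes Z.$$

\begin{lem}\label{lem:adm}
The extension $\widehat Y\to B$ is admissible.
\end{lem}

\begin{proof}
Regard $P_r$ as a partition of $\widehat Y$. These partitions and $B$
generate. The $P_r$-process is $(P_r(T^{s_i}y))_{i\in\Z}$, where $s_0=0$
and $s_{i+1}=s_i+n_{\omega_i}$. Given $b=(\omega,z)$, the point $y$ has
law $\nu_z$. Fix $k\ge\max\{r,2\}$ and put $J=I_{k+1}(\omega)$.

An edge of level at least $k$ has level exactly $k$ with conditional
probability $1/(k+1)$. So the numbers $N^-$ and $N^+$ of edges of level
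$k$ in $J$ to the left and right of $0$ are independent, and
$\PP(N^\pm\ge j)=(k+1)^{-j}$. Also $\E|J|=2k+1$. It follows that
$$\PP(N^-+N^+\ge2)\le\frac3{(k+1)^2},\qquad
\PP\big(|J|>(k+1)^3\big)\le\frac2{(k+1)^2}.$$

Fix $\omega$ outside these two events. If $J$ has no edge of level $k$,
then it is a $k$-block and the integrand in \eqref{eq:dk} is zero.
Otherwise $J$ is the union of two $k$-blocks $I$ and $I'$, joined by an
edge $(i,i+1)$ of level $k$. All other steps within $J$ have length at
most $n_{k-1}$. Therefore, with $y'=T^{s_i}y$, the $P_r$-process on $I$ is
a function of $Q_k(y')$, and on $I'$ it is a function of $Q_k(T^{n_k}y')$.
The point $y'$ has law $\nu_{T^{s_i}z}$, and $T^{s_i}$ preserves $\zeta$.
So the integral over $z$ of the integrand in \eqref{eq:dk} is at most
$\Delta(Q_k,n_k)$. Altogether
$$d_k(P_r)\le\frac5{(k+1)^2}+2^{-k},$$
which is summable in $k$.
\end{proof}

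\subsection{An isomorphism theorem}
The first lemma says that a partition with $\sum_kd_k(P)<\infty$ has a
process close to one with independent $k$-blocks.

\begin{lem}\label{lem:coupling}
Let $P:W\to\mathsf A$ be a finite partition of an extension of $B$, with
$\sum_jd_j(P)<\infty$. For each $k$ there is an
$R\times\sigma\times\sigma$-invariant probability measure on
$B\times\mathsf A^{\Z}\times\mathsf A^{\Z}$ whose coordinates
$(b,\alpha,\alpha^\circ)$ satisfy:
\begin{enumerate}
\item $b$ has law $\beta$, and $\alpha$ has conditional law $\theta_b$
given $b$;
\item $\alpha^\circ$ has conditional law
$\theta_b^{(k)}=\bigotimes_I\theta_b^I$ given $b$, the product being over
all $k$-blocks;
\item $\alpha|_{I_k}=\alpha^\circ|_{I_k}$ with probability at least
$1-\ep_k(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Two probability vectors $p,p'$ on a finite set have a canonical coupling
with disagreement probability $\|p-p'\|$. It puts $\min(p,p')$ on the
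diagonal and adds the normalized product of the two remainders.

Given $b$ and $j\ge k$, couple $\theta_b^{(j)}$ with $\theta_b^{(j+1)}$ by
using this coupling independently on each $(j+1)$-block. Let
$\alpha^{(k)},\alpha^{(k+1)},\dots$ be, conditionally on $b$, the Markov
chain whose consecutive pairs have these laws. The construction is
measurable in $b$ and commutes with translation. So the joint law of $b$
and all the $\alpha^{(j)}$ is invariant.

The sequences $\alpha^{(j)}$ and $\alpha^{(j+1)}$ differ on $I_{j+1}$ with
probability $d_j(P)$. Since $I_j$ increases to $\Z$, the Borel--Cantelli
lemma shows that $\alpha^{(j)}$ converges coordinatewise to some $\alpha$
almost surely. The measures $\theta_b^{(j)}$ and $\theta_b$ have the same
marginal on $I_j$, so $\alpha$ has conditional law $\theta_b$. Put
$\alpha^\circ=\alpha^{(k)}$. Then (3) holds because $I_k\subset I_{j+1}$
for all $j\ge k$.
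\end{proof}

From now on $V$ denotes the Bernoulli shift on $[0,1]^{\Z}$ with the
product of Lebesgue measures.

\begin{prop}\label{prop:iso}
If $W_1$ and $W_2$ are admissible extensions of $B$, then $W_1\times V$
and $W_2\times V$ are isomorphic by a map preserving the $B$-coordinate.
\end{prop}

\begin{proof}
Write $\widetilde W_i=W_i\times V$. Let $P^i_r$ be the partition of
$\widetilde W_i$ obtained by joining the $r$-th admissibility partition of
$W_i$ with $v\mapsto\lfloor2^rv_0\rfloor$. These partitions refine as $r$
grows, and their processes together with $B$ generate $\widetilde W_i$.
The added process is i.i.d. and independent of $W_i$, so it does not
change the numbers $d_k$. Thus $\ep_k(P^i_r)\to0$ as $k\to\infty$.

The joinings of $\widetilde W_1$ and $\widetilde W_2$ form a compact
metrizable space, in which convergence means convergence on each
measurable rectangle. Let $\cJ$ be the set of those under which the two
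$B$-coordinates agree. It is closed, and it contains the relatively
independent joining over $B$. For $s\in\N$ and $\delta>0$ let
$\mathcal O(s,\delta)$ be the set of $\lambda\in\cJ$ such that
$$\lambda\{(w_1,w_2):f(w_1)\ne P^2_s(w_2)\}<\delta$$
for some measurable map $f$ from $\widetilde W_1$ to the alphabet of
$P^2_s$. This set is open. We show that it is dense.

\medskip
\noindent{\it Step 1. Neighborhoods.}
Fix $\lambda\in\cJ$ and a neighborhood of it. Let $\alpha$ and $\gamma$
denote the $P^1_r$-process and the $P^2_r$-process. A measurable subset of
$\widetilde W_1$ is approximated in measure by sets determined by
$(b,\alpha|_{[-m,m]})$ as $r,m\to\infty$, and similarly for
$\widetilde W_2$. So we may fix $r\ge s$ and $m$ with this property: a
joining in $\cJ$ belongs to the given neighborhood whenever its law of
\begin{equation}\label{eq:window}
(b,\ \alpha|_{[-m,m]},\ \gamma|_{[-m,m]})
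\end{equation}
is close enough in total variation to the law under $\lambda$.

\medskip
\noindent{\it Step 2. Copying $\lambda$ on blocks.}
Fix $k$. On $\widetilde W_1$ let $u_i$ be the fractional part of $2^rv_i$.
The $u_i$ are independent and uniform, and the sequence $u$ is independent
of $(b,\alpha)$. Join $\widetilde W_1$, relatively independently over
$(b,\alpha)$, with the measure given by Lemma \ref{lem:coupling} for
$P^1_r$. This adds a process $\alpha^\circ$, and $u$ is independent of
$(b,\alpha,\alpha^\circ)$.

For a $k$-block $I$ of $b$ and a word $a$ on $I$, consider the conditional
law under $\lambda$ of $\gamma|_I$, given $b$ and $\alpha|_I=a$. Order the
words lexicographically and let $\Phi_{b,I}(a,t)$ be the $t$-quantile of
this law. If $a$ has conditional probability zero, take the first word.
Define two processes block by block:
$$\gamma'|_I=\Phi_{b,I}(\alpha|_I,u_{\min I}),\qquad
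\gamma^\circ|_I=\Phi_{b,I}(\alpha^\circ|_I,u_{\min I}).$$
These definitions commute with translation, because $\lambda$ is
invariant. They have the following properties.
\begin{enumerate}
\item[(a)] $\gamma'$ is a function on $\widetilde W_1$.
\item[(b)] $(b,\alpha|_{I_k},\gamma'|_{I_k})$ has the law which
$(b,\alpha|_{I_k},\gamma|_{I_k})$ has under $\lambda$.
\item[(c)] $\gamma'=\gamma^\circ$ on $I_k$ with probability at least
$1-\ep_k(P^1_r)$.
\item[(d)] Given $b$, the words $\gamma^\circ|_I$ are independent, and
each has the conditional law of the $P^2_r$-process on $I$.
\end{enumerate}
For (d), note that given $b$ the pairs $(\alpha^\circ|_I,u_{\min I})$ are
independent, and each has the law of $(\alpha|_I,u_{\min I})$.

\medskip
\noindent{\it Step 3. Correcting the second marginal.}
By (d), the pair $(b,\gamma^\circ)$ has the law in
Lemma \ref{lem:coupling}(2) for $P^2_r$. Join the system built so far,
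relatively independently over $(b,\gamma^\circ)$, with the measure given
by that lemma. This adds a process $\gamma$ such that $(b,\gamma)$ has the
same law as on $\widetilde W_2$. Finally, join with $\widetilde W_2$
relatively independently over $(b,\gamma)$. The marginal on
$\widetilde W_1\times\widetilde W_2$ is a joining $\lambda_k\in\cJ$.

By (c) and Lemma \ref{lem:coupling}(3), we have $\gamma=\gamma'$ on $I_k$
outside an event of probability at most
$\delta_k=\ep_k(P^1_r)+\ep_k(P^2_r)$. By (b), the laws of
\eqref{eq:window} under $\lambda_k$ and $\lambda$ differ by at most
$$\delta_k+\PP\big([-m,m]\not\subset I_k\big),$$
which tends to zero. So $\lambda_k$ lies in the given neighborhood for
large $k$. By (a), and since $P^2_r$ refines $P^2_s$, we have
$\lambda_k\in\mathcal O(s,\delta)$ as soon as $\delta_k<\delta$. This
proves density.

\medskip
\noindent{\it Step 4. Conclusion.}
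By Baire's theorem, a residual set of $\lambda\in\cJ$ lies in
$\mathcal O(s,1/j)$ for all $s,j\in\N$. For such $\lambda$ every $P^2_s$
is a.e. a function on $\widetilde W_1$. The same holds for the translates
of $P^2_s$ and for $b$. So the $\sigma$-algebra of $\widetilde W_2$ is
contained in that of $\widetilde W_1$ modulo $\lambda$. By symmetry, the
opposite inclusion also holds on a residual set. A joining in both sets is
the graph of the required isomorphism.
\end{proof}

\subsection{The splitting}
We can now prove the main result.

\begin{thm}\label{thm:split}
Let $\pi:Y\to Z$ be a weakly mixing extension of ergodic m.p.s.; for
example, let $Z$ be the largest distal factor of $Y$. Then there are an
aperiodic null recurrent Markov shift $(X,\mu,S)$ and a measure preserving
isomorphism
$$\Psi:X\times Z\longrightarrow X\times Y$$
such that $\Psi(x,z)\in X\times\pi^{-1}(z)$ for a.e. $(x,z)$. The same $X$
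can be used for any finite number of such extensions.
\end{thm}

\begin{proof}
Take $(n_k)$, $h$, $\widehat Y$ and $B$ as above, and put
$X=(\Omega\times V)^h$. It depends only on $(n_k)$. The identity extension
$B\to B$ is admissible, with trivial partitions. So Lemma \ref{lem:adm}
and Proposition \ref{prop:iso} give an isomorphism
$B\times V\to\widehat Y\times V$ preserving $(\omega,z)$. It preserves
$h$, and hence extends level by level to the towers. With \eqref{eq:tower}
we obtain
$$X\times Z\cong(B\times V)^h\cong(\widehat Y\times V)^h\cong X\times Y.$$
On level $t$ these three maps act on the $Z$-coordinate as $T^{-t}$, the
identity and $T^t$. So their composition $\Psi$ preserves it.

It remains to identify $X$. Any two Bernoulli shifts of infinite entropy
are isomorphic \cite{Orn70}. We may therefore replace $V$ by the Bernoulli
shift of a positive probability vector $(q_a)_{a\in\N}$ of infinite
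entropy. Then $X$ is the Markov shift with states $(k,a,t)$, where
$k,a\in\N$ and $0\le t<n_k$. The chain moves from $(k,a,t)$ to $(k,a,t+1)$
if $t+1<n_k$. From $(k,a,n_k-1)$ it moves to $(k',a',0)$ with probability
$q_{a'}/(k'(k'+1))$. It is irreducible and recurrent, and it is aperiodic
because $n_1=1$. Since $n_k\ge k$, the total stationary mass
$\sum_kn_k/(k(k+1))$ is infinite.
\end{proof}

\section{Disjointness}\label{sec:disj}

We first carry Furstenberg's argument for group extensions over to
nonsingular systems. The extra system $W$ is needed for
Theorem \ref{thm:stable}.

\begin{lem}\label{lem:distal}
Let $(X,\mu,S)$ be a weakly mixing nonsingular system, $(W,\rho,T)$ an
m.p.s., and $D$ an ergodic distal m.p.s. Then every joining
$(x,w)\mapsto\kappa_{x,w}\in M(D)$ of $X\times W$ with $D$ is a.e. equal
to a function of $w$.
\end{lem}

\begin{proof}
By the condition on null sets in Definition \ref{de:joining}, maps defined
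a.e. on $D$ may be applied to $\kappa_{x,w}$ for a.e. $(x,w)$. Let
$(D_\eta)$ be a distal tower for $D$, and let $\kappa^\eta_{x,w}$ be the
image of $\kappa_{x,w}$ on $D_\eta$. We show by induction that
$\kappa^\eta$ does not depend on $x$. This is trivial for $\eta=0$. It
passes to limit ordinals, since a measure on a countable inverse limit is
determined by its projections.

Suppose that $\kappa^\eta_{x,w}=\kappa^\eta_w$ a.e. Then
$\rho'=\int\delta_w\times\kappa^\eta_w\,d\rho(w)$ is an invariant
probability measure on $W'=W\times D_\eta$. Write
$D_{\eta+1}=D_\eta\times G/H$ with cocycle $c$, and disintegrate
$$\kappa^{\eta+1}_{x,w}=\int\delta_d\times\tau_{x,w,d}\;d\kappa^\eta_w(d),
\qquad\tau_{x,w,d}\in M(G/H).$$
By equivariance and uniqueness of disintegration,
$\tau_{Sx,Tw,Td}=c(d)\tau_{x,w,d}$ holds $\mu\times\rho'$-a.e. Give
$W''=W'\times G$ the product of $\rho'$ with Haar measure, and the map
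$(w,d,g)\mapsto(Tw,Td,c(d)g)$. This is an m.p.s., and
$g^{-1}\tau_{x,w,d}$ is an invariant function on $X\times W''$. By
Lemma \ref{lem:inv} it does not depend on $x$. Hence neither $\tau$ nor
$\kappa^{\eta+1}$ depends on $x$.
\end{proof}

\begin{thm}\label{thm:converse}
Let $(Y,\nu,T)$ be an ergodic m.p.s. The following are equivalent:
\begin{enumerate}
\item $Y$ is distal;
\item $Y$ is disjoint from every weakly mixing nonsingular system;
\item $Y$ is disjoint from every aperiodic recurrent Markov shift.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) By Lemma \ref{lem:distal} with $W$ trivial, a
joining is a.e. constant. Its value is invariant and absolutely continuous
with respect to $\nu$, so it is $\nu$.

(2) $\Rightarrow$ (3) Aperiodic recurrent Markov shifts are weakly mixing.

(3) $\Rightarrow$ (1) Let $\pi:Y\to(Z,\zeta)$ be the largest distal
factor. Take $X$ and $\Psi$ from Theorem \ref{thm:split}, and let
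$\varphi(x,z)$ be the $Y$-coordinate of $\Psi(x,z)$. Then
$\varphi:X\times Z\to Y$ is a factor map and $\pi\varphi(x,z)=z$ a.e. Put
$$m_x=\int_Z\delta_{\varphi(x,z)}\,d\zeta(z)\in M(Y).$$
Since $\varphi$ is equivariant and $\zeta$ is invariant, $m_{Sx}=Tm_x$
a.e. If $\nu(N)=0$, then $\varphi^{-1}N$ is null, so $m_x(N)=0$ a.e. by
Fubini's theorem. Thus $x\mapsto m_x$ is a joining, and (3) gives
$m_x=\nu$ a.e. For a.e. $x$ we have $\varphi(x,\pi y)=y$ for $m_x$-a.e.
$y$. So $\pi$ is one-to-one on a set of full $\nu$-measure, and
$Y\cong Z$.
\end{proof}

\begin{rem}
The proof of (3) $\Rightarrow$ (1) also shows that infinite measure is
essential in Theorem \ref{thm:split}. For the examples of Glasner and
Weiss \cite{GW89}, no weakly mixing m.p.s. can take the place of $X$.
\end{rem}

\begin{thm}\label{thm:factor}
Let $Y$ be an m.p.s. The following are equivalent:
\begin{enumerate}
\item $Y$ is weakly mixing;
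\item $X\times Y\cong X$ for some aperiodic recurrent Markov shift $X$;
\item $Y$ is a factor of an aperiodic recurrent Markov shift.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) is Theorem \ref{thm:split} with $Z$ trivial, and
(2) $\Rightarrow$ (3) follows by projecting to $Y$. If $Y$ is a factor of
a weakly mixing $X$, then for every ergodic m.p.s. $W$ the product
$Y\times W$ is a factor of the ergodic system $X\times W$. This gives
(3) $\Rightarrow$ (1).
\end{proof}

\begin{thm}\label{thm:stable}
Let $Y$ and $Y'$ be ergodic m.p.s. with largest distal factors $Z$ and
$Z'$. The following are equivalent:
\begin{enumerate}
\item $Z\cong Z'$;
\item $X\times Y\cong X\times Y'$ for some aperiodic recurrent Markov
shift $X$;
\item there are weakly mixing nonsingular systems $X$ and $X'$ such that
$X\times Y$ and $X'\times Y'$ are isomorphic as nonsingular systems.
\end{enumerate}
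\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) Use one $X$ for both extensions in
Theorem \ref{thm:split}. Then
$X\times Y\cong X\times Z\cong X\times Z'\cong X\times Y'$.

(2) $\Rightarrow$ (3) is immediate.

(3) $\Rightarrow$ (1) Identify the two products. Let
$\varphi:X\times Y\to Z'$ be the resulting factor map. Then
$(x,y)\mapsto\delta_{\varphi(x,y)}$ is a joining of $X\times Y$ with $Z'$.
By Lemma \ref{lem:distal}, $\varphi$ depends only on $y$. So $Z'$ is a
distal factor of $Y$, and its $\sigma$-algebra is contained in that of
$Z$. By symmetry the two $\sigma$-algebras coincide. The resulting
nonsingular isomorphism of $Z$ and $Z'$ preserves measure, by ergodicity.
\end{proof}

The Markov shift in Theorem \ref{thm:split} depends on the extension
through \eqref{eq:nk}. Our results do not describe disjointness from a
Markov shift given in advance.

\begin{ques}
Which ergodic m.p.s. are disjoint from the Markov shift of the lazy simple
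random walk on $\Z$? Which are factors of it?
\end{ques}

\end{document}
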